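\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\code}[1]{(\!(#1)\!)_2}
\newcommand{\stab}[1]{[\![#1]\!]_2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Open Problem}

\begin{document}

\title{Shadow packing bounds on quantum codes: closed-form certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongest known upper bounds on the size of short qubit codes come from
semidefinite programming, with exact certificates available up to length $19$.
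We prove a packing inequality for the shadow enumerator that holds for all qubit
codes, including impure and non-additive ones, and leads to certificates that
can be checked by hand. It lowers three of the certified semidefinite bounds:
a $\code{14,K,3}$, $\code{19,K,3}$ or $\code{15,K,4}$ code has $K\le293$,
$K\le7347$ or $K\le137$, respectively. For distance three it beats the linear
programming bound at all large lengths $n\equiv0,3,6 \pmod 8$, and it
determines the maximum code size at the lengths $n=8(4^l-1)/3$. For every fixed
odd distance it asymptotically at least doubles the correction of Yu, Lai and Oh
to the quantum Hamming bound. We also show that there is no pure
$\code{12,2,5}$ code.
\end{abstract}

\maketitle

\section{Introduction}

How much quantum information can be protected with a given number of qubits?
In coding terms, one asks for the largest $K$ such that an $\code{n,K,\delta}$
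code of length $n$ and distance $\delta$ exists. Even for $\delta=3$ the answer
is known for few lengths. The optimal additive codes of distance three have been
determined~\cite{YBDCO}, but non-additive codes are larger at infinitely many
lengths~\cite{YCO}.

The standard source of upper bounds is linear programming
(LP)~\cite{SL,CRSS,Rains}. In closed form it gives the quantum Hamming bound and
its strengthening by Yu, Lai and Oh~\cite{YLO}, both of which were recently
extended to all impure codes~\cite{ZC,GZ}. Angl\`es Munn\'e, Nemec and
Huber~\cite{ANH} went beyond the LP with semidefinite programming (SDP).
Angl\`es Munn\'e and Huber~\cite{AH} then obtained exact SDP certificates, which
improve $18$ upper bounds with $6\le n\le19$. These results have two
limitations. Each certificate covers a single length, and several of the bounds
are weaker for general codes than for pure ones.

Here we make progress on both points with one inequality. The LP requires the
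shadow coefficients $S_j$ to be non-negative. We bound them from \emph{above}.
The model is an observation of Conway and Sloane~\cite{CS}: the shadow of a
self-dual binary code of distance $d$ contains at most one vector of weight
below $d/2$. The shadow of a non-additive quantum code is not a set of vectors,
so we replace counting by an estimate of Bessel type. For impure codes this
costs an eigenvalue of the Knill--Laflamme matrix. We control that eigenvalue by
a square root of the low-weight enumerators, which makes the constraint
nonlinear.

In this way we lower the certified bounds of Ref.~\cite{AH} from $295$ to $293$
for $(n,\delta)=(14,3)$, from $7420$ to $7347$ for $(19,3)$, and from $138$ to
$137$ for $(15,4)$. For all $n\ge8$, every $\code{n,K,3}$ code satisfies
\begin{equation}\label{eq:intro}
 \frac{2^n}{K}\ \ge\
 \begin{cases}
  3n+8 & \text{if } n\equiv0 \pmod 8\,,\\
  3n+13 & \text{if } n\equiv3 \pmod 8\,,\\
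  3n+12 & \text{if } n\equiv6 \pmod 8\,.
 \end{cases}
\end{equation}
For large $n$ the LP gives no more than $3n+4$, $3n+5+o(1)$ and $3n+8+o(1)$.
The first bound in Eq.~\eqref{eq:intro} is attained infinitely often: the
additive codes $\stab{40,33,3}$, $\stab{168,159,3},\dots$ are optimal among all
quantum codes. We also give an asymptotic bound for every odd distance. A
related argument excludes pure $\code{12,2,5}$ codes, a case that the SDP does
not decide~\cite{AH}. No proof uses a computer.

\section{Linear programming bounds on quantum codes}

Let $\E_n$ be the set of $n$-fold tensor products of $\one,X,Y,Z$, and let
$\wt(E)$ count the factors of $E$ that differ from $\one$. Phases are ignored
when we regard a product $EF$ as an element of $\E_n$. For a projector $\Pi$ of
rank $K$ on $n$ qubits, put
\[
 \av{O}=\tr(\Pi O)/K\,,\qquad M=2^n/K\,.
\]
The projector defines an $\code{n,K,\delta}$ code if it satisfies the
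Knill--Laflamme conditions~\cite{KL},
\begin{equation}\label{eq:KL}
 \Pi E\Pi=\av{E}\,\Pi\qquad\text{for}\quad \wt(E)<\delta\,.
\end{equation}
The code is \emph{pure} if $\av E=0$ for $0<\wt(E)<\delta$.

The linear map $\tilde O=Y^{\otimes n}O^TY^{\otimes n}$ sends $E\in\E_n$ to
$(-1)^{\wt(E)}E$. Define
\[
 b(E)=\tr(\Pi E\Pi E)/K\,,\qquad s(E)=\tr(\Pi E\tilde\Pi E)/K\,.
\]
Both numbers are non-negative, and $b(E)=\av E^2$ if $\wt(E)<\delta$. The weight
enumerators~\cite{SL} and the shadow enumerator~\cite{Rains} are
\[
 A_j=\sum_{\wt(E)=j}\av E^2\,,\qquad
 B_j=\sum_{\wt(E)=j}b(E)\,,\qquad
 S_j=\sum_{\wt(E)=j}s(E)\,.
\]
They are normalized so that $A_0=B_0=1$.

Write $EF=\chi_E(F)FE$. Expanding $\Pi=M^{-1}\sum_F\av FF$ gives
\begin{equation}\label{eq:fourier}
 b(E)=\frac1M\sum_{F}\chi_E(F)\av F^2\,,\qquad
 s(E)=\frac1M\sum_{F}(-1)^{\wt(F)}\chi_E(F)\av F^2\,.
\end{equation}
In particular $\sum_jA_j=M$, so that
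\[
 \Ex[g]=\frac1M\sum_{j=0}^nA_j\,g(j)
\]
is an expectation value over the weight $j$. For $F$ of weight $j$, the sum
$\sum_{\wt(E)=i}\chi_E(F)$ is the quaternary Krawtchouk polynomial $K_i(j)$.
One has $K_0=1$, $K_1(j)=3n-4j$, $|K_i(j)|\le K_i(0)=3^i\binom ni$, and
\begin{equation}\label{eq:rec}
 K_1K_i=(i+1)K_{i+1}+2iK_i+3(n-i+1)K_{i-1}\,.
\end{equation}
Summing Eq.~\eqref{eq:fourier} over all $E$ of weight $i$ gives the MacWilliams
identities
\begin{equation}\label{eq:macw}
 B_i=\Ex[K_i]\,,\qquad S_i=\Ex[(-1)^jK_i]\,.
\end{equation}
The LP bound asks for numbers $A_j\ge0$ with $A_0=1$ and
\begin{equation}\label{eq:lp}
 B_i=A_i\quad(i<\delta)\,,\qquad B_i\ge A_i\quad(i\ge\delta)\,,\qquad
 S_i\ge0\quad(0\le i\le n)\,.
\end{equation}

\section{Packing bounds on the shadow}

\subsection{Main inequality}

Call $\A\subseteq\E_n$ \emph{correctable} if $\wt(EF)<\delta$ for all
$E,F\in\A$. Let $\lambda(\A)$ be the largest eigenvalue of the Knill--Laflamme
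matrix $(\av{EF})_{E,F\in\A}$, and put $\lambda(\emptyset)=1$. Then
$\lambda(\A)\ge1$, with equality for pure codes.

The idea is as follows. The number $s(E)$ is the fraction of $\tilde\Pi$ that
lies in the error space $E\Pi E$. For a pure code the error spaces of a
correctable set are orthogonal, so these fractions sum to at most one.

\begin{theorem}\label{thm:pack}
Let $\A$ be correctable for an $\code{n,K,\delta}$ code, and let $\A_0$ and
$\A_1$ consist of its elements of even and of odd weight. Then
\begin{equation}\label{eq:pack}
 \frac1{\lambda(\A_0)}\sum_{E\in\A_0}s(E)+
 \frac1{\lambda(\A_1)}\sum_{E\in\A_1}s(E)\le1\,.
\end{equation}
Moreover, $\sum_{E\in\A}s(GE)\le\lambda(\A)$ for every $G\in\E_n$.
\end{theorem}

\begin{proof}
Write $\Pi=UU^\dagger$ with a $2^n\times K$ isometry $U$. Then
$\tilde\Pi=\tilde U\tilde U^\dagger$ with the isometry
$\tilde U=Y^{\otimes n}\overline U$. The $K\times K$ matrices
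$R_E=U^\dagger E\tilde U$ satisfy
\[
 \|R_E\|^2=Ks(E)\,,\qquad R_E^T=(-1)^{n+\wt(E)}R_E\,,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Symmetric and antisymmetric
matrices are orthogonal. Hence $\tr(R_E^\dagger R_F)=0$ when $\wt(E)$ and
$\wt(F)$ have different parity.

Let $\tau$ be the left side of Eq.~\eqref{eq:pack}. Put $c_E=1/\lambda(\A_p)$
for $E\in\A_p$, and let $W=\sum_{E\in\A}c_E\,EUR_E$. Then
$\tr(\tilde U^\dagger W)=K\tau$. By Eq.~\eqref{eq:KL},
\[
 \|W\|^2=\sum_{p=0,1}\frac1{\lambda(\A_p)^{2}}
 \sum_{E,F\in\A_p}\av{EF}\tr(R_E^\dagger R_F)\le K\tau\,.
\]
Thus $0\le\|\tilde U-W\|^2\le K(1-2\tau+\tau)$, which is Eq.~\eqref{eq:pack}.

The set $G\A$ is also correctable. Its Knill--Laflamme matrix is conjugate to
that of $\A$ by a diagonal unitary, so its principal submatrices have
eigenvalues at most $\lambda(\A)$. Applying Eq.~\eqref{eq:pack} to $G\A$ gives
the last claim.
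\end{proof}

The splitting of the shadow by parity into a symmetric and an antisymmetric part
goes back to Rains~\cite{RainsMono}. See Ref.~\cite{KT} for the interpretation
of $\tilde\Pi$ as the time-reversed code.

\subsection{Impure codes}

To combine Theorem~\ref{thm:pack} with the LP, we bound the eigenvalue in terms
of the $A_j$.

\begin{proposition}\label{prop:lambda}
Let $\delta\ge3$ and $\varepsilon=\sqrt{A_1+2A_2}$. The set $\A_1$ of all errors
of weight one has $\lambda(\A_1)\le1+\varepsilon$. Consequently
\begin{equation}\label{eq:pack1}
 S_0+\frac{S_1}{1+\varepsilon}\le1\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_k^a$, $a=1,2,3$, be the Pauli matrices on qubit $k$. The eigenvalue
is the maximum of $\av{O^\dagger O}$ over $O=\sum_{k,a}v_{ka}\sigma_k^a$, where
$v_k\in\mathbb C^3$ and $\sum_k|v_k|^2=1$. We have
\[
 O^\dagger O=\one+\sum_{k,a}\mathrm i\,(\bar v_k\times v_k)_a\,\sigma_k^a
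 +\sum_{k<l}\sum_{a,b}2\operatorname{Re}(\bar v_{ka}v_{lb})\,
 \sigma_k^a\sigma_l^b\,.
\]
Put $q=\sum_k|v_k|^4$. The squared coefficients of weight one sum to at most
$q$. Those of weight two sum to at most $4\sum_{k<l}|v_k|^2|v_l|^2=2(1-q)$. Two
applications of the Cauchy--Schwarz inequality give
\[
 \av{O^\dagger O}-1\le\sqrt{qA_1}+\sqrt{2(1-q)A_2}\le\varepsilon\,.
\]
Eq.~\eqref{eq:pack1} is now Theorem~\ref{thm:pack} for $\A=\{\one\}\cup\A_1$.
\end{proof}

\begin{example}
The five-qubit code has $\tilde\Pi=\Pi$. Appending a qubit in the state
$|0\rangle$ gives an impure $\stab{6,1,3}$ code with $A_1=1$, $A_2=0$ and
$s(X_6)=s(Y_6)=1$. Equality holds in Eq.~\eqref{eq:pack1}, so the factor
$1+\varepsilon$ cannot be removed.
\end{example}

\section{Code bounds}

\subsection{Methods}

A certificate is a function
\[
 g(j)=\sum_{i<\delta}f_iK_i(j)+(-1)^j\sum_ih_iK_i(j)
\]
that is non-negative on $\{0,\dots,n\}$. Take its expectation with
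Eq.~\eqref{eq:macw} and drop the terms with $j\ge\delta$. This gives
\begin{equation}\label{eq:cert}
 \sum_{i<\delta}\Big(\frac{g(i)}M-f_i\Big)A_i\ \le\ \sum_ih_iS_i\,.
\end{equation}
The LP constraint $S_i\ge0$ disposes of the terms with $h_i\le0$, and
Theorem~\ref{thm:pack} bounds those with $h_i>0$. Impurity raises the right side
by a multiple of $\varepsilon$, but it raises the left side by a large multiple
of $\varepsilon^2$. Its net effect is therefore small.

\subsection{Distance three}

\begin{theorem}\label{thm:three}
Consider an $\code{n,K,3}$ code and put $m=\lfloor(3n+1)/8\rfloor$.
\begin{enumerate}[label=(\alph*)]
\item If $n\equiv0\pmod8$, then $K\le2^n/(3n+8)$.
\item If $n\equiv3$ or $6\pmod8$ and $n\ge11$, then
\begin{equation}\label{eq:three}
 K\le\frac{2^{n-5}}{m(m+1)}\Big(4m-3+\frac{m+1}{2m^2-4m+1}\Big)\,.
\end{equation}
For pure codes the last fraction can be omitted, and $n=6$ is allowed.
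\end{enumerate}
\end{theorem}

\begin{proof}
Write $3n+1=8m+r$, so that $r=1,2,3$ for $n\equiv0,3,6 \pmod 8$. Put
$z=8m-4j=K_1(j)+1-r$ and
\[
 g(j)=z^2+4z-8+(-1)^j(4z+8)=
 \begin{cases} z(z+8) & j\text{ even},\\ (z-4)(z+4) & j\text{ odd}.\end{cases}
\]
Since $z\equiv4j\pmod8$, we have $g\ge0$. By Eq.~\eqref{eq:rec},
\[
 g=2K_2+(8-2r)K_1+(8m+r^2-5r-4)+(-1)^j\big(4K_1+4(3-r)\big)\,.
\]
Also $g(0)=64m(m+1)$ and $g(1)=g(2)=64m(m-1)$. Set
\[
 \alpha=\frac{64m(m+1)}{M}\,,\qquad \beta=\frac{m-1}{m+1}\,\alpha\,.
\]
Then Eq.~\eqref{eq:cert} reads
\begin{equation}\label{eq:master}
 \alpha+(\beta-8+2r)A_1+(\beta-2)A_2\le8m+r^2-5r-4+4(3-r)S_0+4S_1\,.
\end{equation}

(a) Here $r=1$ and $m\ge3$, and the claim is $\alpha\le8m$. Suppose that
$\alpha>8m$. Then $\beta>12$, so the left side of Eq.~\eqref{eq:master} exceeds
$8m+5\varepsilon^2$. By Eq.~\eqref{eq:pack1} the right side is at most
\[
 8m-8+\max\{8,\,4+4\varepsilon\}\le8m+\varepsilon^2\,,
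\]
a contradiction.

(b) For $r=2,3$, Eq.~\eqref{eq:pack1} bounds the right side of
Eq.~\eqref{eq:master} by $8m-6+4\varepsilon$. For pure codes this gives
$\alpha\le8m-6$, as claimed. In general we may assume $\alpha\ge8m-6$. As
$m\ge4$,
\[
 \beta-2\ge\frac{4(2m^2-4m+1)}{m+1}>4\,.
\]
Hence $\beta-8+2r\ge(\beta-2)/2$, and Eq.~\eqref{eq:master} yields
\[
 \alpha\le8m-6+4\varepsilon-\frac{\beta-2}2\,\varepsilon^2
 \le8m-6+\frac8{\beta-2}\le8m-6+\frac{2(m+1)}{2m^2-4m+1}\,.
\]
This is Eq.~\eqref{eq:three}.
\end{proof}

In case (b) one has $M>8m+14$. Indeed, $(8m+14)(8m-6)=64m(m+1)-84$, and
$2(m+1)(8m+14)<84(2m^2-4m+1)$ for $m\ge4$. This proves Eq.~\eqref{eq:intro}.
The LP cannot reach these bounds, as we show in Appendix~\ref{app:lp}.

\begin{proposition}\label{prop:lp}
For all sufficiently large $n\equiv0,3,6\pmod8$, the LP~\eqref{eq:lp} with
$\delta=3$ is feasible for every $K\le2^n/M_0$, where, respectively,
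\[
 M_0=3n+4\,,\qquad M_0=3n+5+\frac4{n-1}\,,\qquad M_0=3n+8+\frac{20}{3n-4}\,.
\]
\end{proposition}

\subsection{Larger distances}

The next three results are proved in
Appendices~\ref{app:fifteen}--\ref{app:odd}.

\begin{theorem}\label{thm:fifteen}
Every $\code{15,K,4}$ code has $K\le137$.
\end{theorem}

\begin{theorem}\label{thm:twelve}
There is no pure $\code{12,2,5}$ code.
\end{theorem}

For distance $2t+1$, let $L=K_0+\dots+K_t$ be the Lloyd polynomial and
$V=L(0)$. The quantum Hamming bound is $M\ge V$. Let $z_1,\dots,z_t$ be the
zeros of $L$, and let $\theta_k\in[0,1]$ be the distance from $z_k$ to the
nearest even integer. Let $t_+$ be the number of zeros that lie in an interval
$[2a,2a+1]$ with $a\in\mathbb Z$.

\begin{theorem}\label{thm:odd}
Fix $t\ge1$. As $n\to\infty$, every $\code{n,K,2t+1}$ code satisfies
\begin{equation}\label{eq:odd}
 \frac MV\ge1+\frac{16}{3n}\bigg(\sum_{k=1}^t\theta_k(1-\theta_k)
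 +\min\Big\{\sum_{k=1}^t\theta_k,\ \frac t2,\ \frac t4+\frac{t_+}2\Big\}
 -o(1)\bigg)\,,
\end{equation}
where the error term depends only on $t$ and $n$.
\end{theorem}

The first sum is the effect of rounding the zeros of $L$ to adjacent integers,
as in the strengthened Hamming bound~\cite{YLO,GZ}. The minimum comes from the
shadow. Since $\theta(1-\theta)\le\min\{\theta,1/4\}$, it is never smaller than
the first sum.

\subsection{Table}

Table~\ref{tab} evaluates Theorems~\ref{thm:three} and~\ref{thm:fifteen}.

\begin{table}[ht]
\centering
{\small
\begin{tabular}{@{}rrrrrrr@{}}
\toprule
$n$ & $\delta$ & lower bound & before SDP & SDP~\cite{AH} & this work
& this work, pure\\
\midrule
8  & 3 & 8       & 9    & 8    & 8                 & 8\\
11 & 3 & 32      & 53   & 42   & 42                & 41\\
14 & 3 & 256     & 324  & 295  & \textbf{293}      & 290\\
15 & 4 & 64      & 150  & 138  & \textbf{137}      & 135\\
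16 & 3 & 1024    & 1260 & 1170 & 1170              & 1170\\
19 & 3 & 4096    & 8426 & 7420 & \textbf{7347}     & 7314\\
\midrule
22 & 3 & 32768   &      &      & 52961             & 52792\\
24 & 3 & 131072  &      &      & 209715            & 209715\\
27 & 3 & 1048576 &      &      & 1413416           & 1410811\\
40 & 3 & $2^{33}$&      &      & $2^{33}$          & $2^{33}$\\
\bottomrule
\end{tabular}}
\medskip
\caption{{\bf Bounds on the code size $K$.} Bold entries improve a certified SDP
bound. For $n\le19$ the earlier bounds are quoted from Ref.~\cite{AH}. The last
four rows lie outside its range, and their lower bounds are from
Ref.~\cite{YBDCO}.}
\label{tab}
\end{table}

\smallskip
\noindent{\bf Optimal codes:}
\begin{enumerate}
\item[(a)] For $l\ge1$ and $n=8(4^l-1)/3$ there is an additive
$\stab{n,n-2l-3,3}$ code~\cite{CRSS,YBDCO}. Here $3n+8=2^{2l+3}$, so by
Theorem~\ref{thm:three}(a) the maximum size of an $\code{n,K,3}$ code is
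\[
 K=2^{\,n-2l-3}\,.
\]
The case $n=8$ was established by SDP~\cite{ANH,AH}. To our knowledge, all other
cases are new.
\end{enumerate}

\smallskip
\noindent{\bf Additive/non-additive codes:}
\begin{enumerate}
\item[(b)] For $l\ge3$ and $n=(4^l-1)/3-2$ there is no additive
$\stab{n,n-2l,3}$ code~\cite{YBDCO}. These parameters have $n\equiv3\pmod8$ and
$M=3n+7$. By Eq.~\eqref{eq:intro} there is no non-additive code either. The
first case not covered by Ref.~\cite{AH} is $\code{83,2^{75},3}$.
\end{enumerate}

\smallskip
\noindent{\bf Pure codes:}
\begin{enumerate}
\item[(c)] Theorem~\ref{thm:twelve} was known for additive codes~\cite{CRSS}.
Impure $\code{12,2,5}$ codes exist, so purity lowers the maximum size at these
parameters.
\item[(d)] For $n\le19$, the last column of Table~\ref{tab} equals the pure SDP
bounds of Ref.~\cite{AH}. Those values are not new, but they now have short
proofs. The three bold entries come from a better treatment of impurity. We do
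not improve the general bounds for $(n,\delta)=(11,3)$, $(14,5)$ and $(17,5)$,
where Ref.~\cite{AH} also has a gap between pure and general codes.
\end{enumerate}

\begin{problem}
Does the pure bound of Theorem~\ref{thm:three}(b) hold for all codes with
$n\ge11$? It fails for $n=6$.
\end{problem}

\appendix

\section{Feasible points of the linear program}\label{app:lp}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Feasibility of the LP for a real value of $K$ implies feasibility for all
smaller $K\ge1$~\cite[Theorem~1]{RainsMono}. So let $M=M_0$, and write
$N=3n+1=8m+r$. Take $A_0=1$, the values below, and all other $A_j=0$.
\[
\begin{array}{c|cccc}
 r & M & A_{2m} & A_{2m+1} & A_{2m+2}\\ \hline
 1 & N+3 & 6m+3 & 2m & 0\\
 2 & (N^2-4)/(N-4) & 3M/4-2m-1 & M/4+2m & 0\\
 3 & (N-3)(N+5)/(N-5) & M/2-m-1 & M/2 & m
\end{array}
\]
Substitution gives $\Ex[1]=1$, $\Ex[N-4j]=1$ and $\Ex[(N-4j)^2]=N$. By
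Eq.~\eqref{eq:rec} this means $B_0=1$ and $B_1=B_2=0$.

Only one odd weight occurs, so $S_i=B_i-2A_{2m+1}K_i(2m+1)/M$. We have
$A_{2m+1}\le M/2$, $K_1(2m+1)=r-5<0$ and $2K_2(2m+1)\le24-3n$. Hence
$S_0,S_1,S_2\ge0$ for $n\ge8$.

Now let $i\ge3$, and let $c>0$ denote suitable constants. The orthogonality
relation for the $K_i$ is $\sum_j\pi_jK_i(j)^2=K_i(0)$, where
$\pi_j=4^{-n}3^j\binom nj$. The three weights above are $3n/4+O(1)$, so they
have $\pi_j\ge cn^{-1/2}$ and $|K_i(j)|=O(n^{1/4}K_i(0)^{1/2})$. Since
$K_i(0)\ge cn^3$ for $3\le i\le n$ and $M=O(n)$, both $B_i$ and $S_i$ equal
\[
 \frac{K_i(0)}M\big(1+O(n^{-1/4})\big)\,,
\]
uniformly in $i$. For large $n$ this exceeds $M\ge A_i$.
\end{proof}

These pure LP solutions have $S_1\to2,3,2$, so they violate
Eq.~\eqref{eq:pack1}.

\section{Length fifteen and distance four}\label{app:fifteen}

\begin{proof}[Proof of Theorem~\ref{thm:fifteen}]
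Put $x=K_1(j)=45-4j$ and
\[
 g(j)=\begin{cases}(x+11)(x+3)(x-5) & j\text{ even},\\
 (x+15)(x-1)(x-9) & j\text{ odd}.\end{cases}
\]
Even $j$ give $x=-11,-3,5,\dots$ and odd $j$ give $x=-15,-7,1,9,\dots$, so
$g\ge0$. Eq.~\eqref{eq:rec} gives $x^2=2K_2+2K_1+45$ and
$x^3=6K_3+12K_2+133K_1+90$. Therefore
\[
 g=6K_3+26K_2+58K_1+390+(-1)^j(4K_2+56K_1-60)\,.
\]
The values $2^{-15}g(j)$ for $j=0,1,2,3$ are $105/32$, $35/16$, $15/8$ and
$9/8$. If $K\ge138$, Eq.~\eqref{eq:cert} implies
\begin{equation}\label{eq:15}
 62.8+243A_1+232A_2+149A_3\le56S_1+4S_2\,.
\end{equation}

For a qubit $k$, let $\mathcal B_k$ be the set of errors of weight two whose
support contains $k$. Put $\lambda_k=\lambda(\mathcal B_k)$ and
$T_k=\sum_{E\in\mathcal B_k}s(E)$. The union of $\mathcal B_k$ with the errors
of weight one is correctable, and $\sum_kT_k=2S_2$. By Theorem~\ref{thm:pack}
and Proposition~\ref{prop:lambda},
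\begin{equation}\label{eq:15b}
 56S_1+4S_2=\frac1{15}\sum_k(56S_1+30T_k)
 \le\frac1{15}\sum_k\max\{56(1+\varepsilon),\,30\lambda_k\}\,.
\end{equation}
The first entry of the maximum satisfies
\[
 56(1+\varepsilon)\le56+\frac{28^2}{116}+116\varepsilon^2
 \le62.76+116A_1+232A_2\,.
\]

For the second, count the ordered pairs in $\mathcal B_k$ with a given product
$G\ne\one$. There are $2\cdot3\cdot14=84$ if $G$ is supported on qubit $k$
alone. There are at most $6$ for any other $G$ of weight one or two, and at most
$4$ for weight three. Let $A_1^{(k)}$ be the contribution of qubit $k$ to $A_1$.
The operator norm is at most the Hilbert--Schmidt norm, so
\[
 (\lambda_k-1)^2\le\sum_{\substack{E,F\in\mathcal B_k\\E\ne F}}|\av{EF}|^2
 \le84A_1^{(k)}+6A_1+6A_2+4A_3\,.
\]
Since $30y\le32+8y^2$ for real $y$, we get
\[
 30\lambda_k\le62+672A_1^{(k)}+48A_1+48A_2+32A_3\,.
\]

The maximum in Eq.~\eqref{eq:15b} is thus at most
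$62.76+672A_1^{(k)}+116A_1+232A_2+32A_3$. Averaging over $k$ gives
\[
 56S_1+4S_2\le62.76+161A_1+232A_2+32A_3\,,
\]
which contradicts Eq.~\eqref{eq:15}.
\end{proof}

For pure codes the same certificate gives $105K/32\le390+56$, so $K\le135$.

\section{Pure codes of length twelve and distance five}\label{app:twelve}

We construct an operator $D$ of weight three that maps the range of $\tilde\Pi$
onto the code, and then compare $DD^\dagger$ with $D^\dagger D$. Sorting Pauli
products by whether they commute is also the main step in the exclusion of
$\code{7,1,4}$ codes in Ref.~\cite{HGS}.

\begin{proposition}\label{prop:six}
Consider a pure $\code{12,K,5}$ code. Let $D=\sum_{\wt(E)=3}d_EE$ with complex
coefficients, and put $\nu=\sum_E|d_E|^2$. Then $\av{DD^\dagger}\le6\nu$.
\end{proposition}

\begin{proof}
Let $E\ne F$ have weight three. By purity, $\av{EF}=0$ unless one of the
following holds:
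\begin{itemize}
\item[(i)] The supports are disjoint. Then $E$ and $F$ commute.
\item[(ii)] The supports share exactly one qubit, on which $E$ and $F$ differ.
Then $E$ and $F$ anticommute.
\end{itemize}
Let $c_0$ and $c_1$ be the sums of $\bar d_Ed_F\av{EF}$ over the ordered pairs
of type (i) and (ii). Then
\[
 \av{D^\dagger D}=\nu+c_1+c_0\,,\qquad \av{DD^\dagger}=\nu-c_1+c_0\,.
\]
Put $D_k=\sum_E(e_k(E)-\frac14)d_EE$, where $e_k(E)$ is $1$ if qubit $k$ is in
the support of $E$ and $0$ otherwise. If the supports of $E$ and $F$ share $p$
qubits, then $\sum_{k=1}^{12}(e_k(E)-\frac14)(e_k(F)-\frac14)=p-\frac34$. Hence
$4\sum_k\av{D_k^\dagger D_k}=9\nu+c_1-3c_0$, and
\[
 6\nu-\av{DD^\dagger}=\tfrac12\av{D^\dagger D}+2\sum_k\av{D_k^\dagger D_k}\ge0\,.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
Suppose the code exists, and take $U$ and $\tilde U$ as in the proof of
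Theorem~\ref{thm:pack}. By purity,
\begin{equation}\label{eq:pure}
 U^\dagger EU=0=\tilde U^\dagger E\tilde U\qquad\text{for}\quad1\le\wt(E)\le4\,.
\end{equation}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\Omega=UJ\tilde U^\dagger=UJU^TY^{\otimes12}$. Since $J^T=-J$, we have
$\tilde\Omega=-\Omega$. So the component $\Omega_j$ of weight $j$ in the Pauli
expansion of $\Omega$ vanishes for even $j$.

Write $f(j)=(j-5)(j-7)(j-9)(j-11)=\sum_{i\le4}f_iK_i(j)$. The coefficient $f_0$
is the mean of $f$ under the binomial distribution with parameters $12$ and
$3/4$. Under this distribution $(j-8)^2$ and $(j-8)^4$ have means $13/4$ and
$797/32$. As $f=(j-8)^4-10(j-8)^2+9$, we get $f_0=45/32$. Also $f(1)=1920$ and
$f(3)=384$. Define
\[
 D=\frac1{f_0}\sum_{i\le4}f_i\sum_{\wt(E)=i}E\Omega E
 =\frac1{f_0}\sum_jf(j)\Omega_j
 =2^{12}\Big(\frac{\Omega_1}3+\frac{\Omega_3}{15}\Big)\,.
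\]
The first expression and Eq.~\eqref{eq:pure} give
\begin{equation}\label{eq:D}
 D\tilde U=UJ\,,\qquad U^\dagger D=J\tilde U^\dagger\,.
\end{equation}
Write $D=\sum_Ed_EE$. The last expression shows that $\tr(E\Omega)$ equals
$3d_E$ for $\wt(E)=1$ and $15d_E$ for $\wt(E)=3$.

If $\wt(E)=1$, then $ED$ involves only weights up to four. By
Eqs.~\eqref{eq:D} and~\eqref{eq:pure},
\[
 3d_E=\tr(E\Omega)=\tr(\tilde U^\dagger ED\tilde U)=2d_E\,.
\]
Thus $d_E=0$, and $D$ has only terms of weight three. Moreover,
\[
 15\nu=\tr(D^\dagger\Omega)=\tr(J^\dagger J)=2\,.
\]
Proposition~\ref{prop:six} now gives $\av{DD^\dagger}\le4/5$. But
$U^\dagger DD^\dagger U=\one$ by Eq.~\eqref{eq:D}, so $\av{DD^\dagger}=1$.
\end{proof}

\section{All odd distances}\label{app:odd}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that a sequence of codes with $n\to\infty$ violates Eq.~\eqref{eq:odd}
with $o(1)$ replaced by a positive constant. Then $M\le V(1+O(1/n))$. We may
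assume that $S_0$ converges to some $\sigma$. Put $a=A_1+\dots+A_{2t}$, and let
$\Ex'$ be the part of $\Ex$ with $j>2t$. All constants may depend on $t$.

\smallskip\noindent\emph{Step 1: impurity is small.}
Let $\A$ be the set of errors of weight at most $t$, so that $|\A|=V$. The
coefficient of $K_i$ in $L^2$ is the number of ordered pairs in $\A$ with a
given product of weight $i$. It is $V$ for $i=0$. For $i\ge1$ it is $O(V/n)$,
because one factor must act on a prescribed qubit. Also $L(j)=V(1+O(1/n))$ for
$j\le2t$. Evaluating $\Ex[L^2]$ in two ways gives
\[
 V+O(V/n)\,a\ \ge\ V^2/M+(1-o(1))Va+\Ex'[L^2]\,.
\]
For large $n$ it follows that $M\ge V$, $a=O(1/n)$, and
\begin{equation}\label{eq:defect}
 \Ex'[L^2]\le V(1-V/M)=O(n^{t-1})\,.
\end{equation}

A Hermitian combination $H$ of elements of $\A$ satisfies
$\|H\|_4\le3^{t/2}\|H\|_2$ in the normalized Schatten norms~\cite{MO}. Let
$Q=\sum_{E\in\A}v_EE$ with $\sum|v_E|^2=1$. Splitting $Q$ into Hermitian and
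anti-Hermitian parts shows that the Pauli coefficients of $Q^\dagger Q$ have
bounded square sum. Hence $\av{Q^\dagger Q}\le1+O(\sqrt a)$, and
$\lambda(\A)=1+o(1)$.

\smallskip\noindent\emph{Step 2: moments.}
For $G\in\A$ we have
\[
 1\le\sum_{E\in\A}b(GE)\le1+a\,,\qquad S_0\le\sum_{E\in\A}s(GE)\le1+o(1)\,.
\]
The lower bounds are the terms $E=G$, and the last bound is
Theorem~\ref{thm:pack}. Taking $G=\one$ shows that $S_i=O(1)$ for $i\le t$ and
that $\sigma\le1$. By Eq.~\eqref{eq:fourier}, summing the two middle expressions
over all $G$ of weight $i<t$ gives $\Ex[K_iL]$ and $\Ex[(-1)^jK_iL]$. The terms
$j\le2t$ contribute $(1+o(1))K_i(0)$ to each of these.

Put $\kappa_i=K_i/\sqrt{K_i(0)}$ and $\ell=L/\sqrt{K_{t-1}(0)}$. After passing
to a subsequence, there is an $\eta$ with $0\le\eta\le(1-\sigma)/4$ such that,
for $0\le i<t$,
\begin{equation}\label{eq:limits}
\begin{aligned}
 \Ex'[\kappa_i]&\to[i=0]\,, &
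 \Ex'[(-1)^j\kappa_i]&\to\sigma\,[i=0]\,,\\
 \Ex'[\kappa_i\ell]&\to0\,, &\qquad
 \Ex'[(-1)^j\kappa_i\ell]&\to-4\eta\,[i=t-1]\,.
\end{aligned}
\end{equation}
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. The first
line follows from Eq.~\eqref{eq:macw}, and the second from the preceding
paragraph.

\smallskip\noindent\emph{Step 3: localization at the zeros.}
Put $\xi=(3n-4j)/\sqrt{3n}$. By Eq.~\eqref{eq:rec}, $\kappa_i$ converges
coefficientwise to the Hermite polynomial $H_i(\xi)$, normalized to be
orthonormal for the standard Gaussian. Likewise $L/\sqrt{K_t(0)}\to H_t$. Let
$\xi_k$ be the zero of $H_t$ that corresponds to $z_k$, and let $p_k$ be its
Gauss quadrature weight. We use the standard facts
\begin{equation}\label{eq:gauss}
 H_t'=\sqrt t\,H_{t-1}\,,\quad p_kH_{t-1}(\xi_k)^2=\frac1t\,,\quad
 \sum_kp_kH_i(\xi_k)H_{i'}(\xi_k)=[i=i']\quad(i,i'<t)\,.
\end{equation}

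Let $u=j-z_k$, where $z_k$ is the zero nearest to $j$. The $\xi_k$ are distinct
and $K_t(0)/K_{t-1}(0)\sim3n/t$. Thus $|\ell|\ge c|u|(1+|\xi|)^{t-1}$ with
$c>0$, while $|\kappa_i|=O((1+|\xi|)^{t-1})$ for $i<t$. By
Eq.~\eqref{eq:defect}, $\Ex'[\ell^2]=O(1)$. So the region $|u|>n^{1/4}$
contributes $O(n^{-1/4})$ to each expectation in Eq.~\eqref{eq:limits}.

Let $\Ex_k$ be the part of $\Ex$ with $|j-z_k|\le n^{1/4}$. Then
$\Ex_k[u^2]=O(1)$, and uniformly on this window
\[
 \kappa_i=H_i(\xi_k)+o(1)\,,\qquad \ell=-4u\,\big(H_{t-1}(\xi_k)+o(1)\big)\,.
\]
The matrix $(H_i(\xi_k))_{i<t,\,k}$ is invertible. Hence
Eqs.~\eqref{eq:limits} and~\eqref{eq:gauss} give
\begin{equation}\label{eq:local}
 \Ex_k[1]\to p_k\,,\quad \Ex_k[(-1)^j]\to\sigma p_k\,,\quad
 \Ex_k[u]\to0\,,\quad \Ex_k[(-1)^ju]\to\eta p_k\,.
\end{equation}

\smallskip\noindent\emph{Step 4: parity.}
Put $e_k=1$ if $z_k$ is counted by $t_+$, and $e_k=-1$ otherwise. Then
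$w=e_ku+\theta_k$ is an integer of the same parity as $j$. So $w(w-2)\ge0$ for
even $j$ and $w^2-1\ge0$ for odd $j$. Together these read
\[
 u^2\ge(1-2\theta_k)e_ku+\theta_k(1-\theta_k)+\tfrac12
 +(-1)^j\big(e_ku+\theta_k-\tfrac12\big)\,.
\]
With Eqs.~\eqref{eq:gauss} and~\eqref{eq:local} we obtain
\begin{align*}
 \frac t{16}\,\Ex'[\ell^2]&\ge\sum_k\frac{\Ex_k[u^2]}{p_k}-o(1)\\
 &\ge\sum_k\theta_k(1-\theta_k)+\sigma\sum_k\theta_k
 +(1-\sigma)\frac t2+\eta\,(2t_+-t)-o(1)\,.
\end{align*}
Since $0\le\eta\le(1-\sigma)/4$,
\[
 (1-\sigma)\frac t2+\eta\,(2t_+-t)\ge
 (1-\sigma)\min\Big\{\frac t2,\ \frac t4+\frac{t_+}2\Big\}\,.
\]
Thus $\frac t{16}\Ex'[\ell^2]$ is at least the large bracket in
Eq.~\eqref{eq:odd}. Finally, Eq.~\eqref{eq:defect} gives
\[
 \frac MV-1\ge1-\frac VM\ge\frac{K_{t-1}(0)}V\,\Ex'[\ell^2]
 =\frac{t+o(1)}{3n}\,\Ex'[\ell^2]\,.
\]
The sequence therefore satisfies Eq.~\eqref{eq:odd}, contrary to our assumption.
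\end{proof}

\end{document}
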